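\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wme}{\omega^{\mathrm{me}}}
\newcommand{\wnc}{\omega^{\mathrm{nc}}}
\newcommand{\wos}{\omega^{\mathrm{os}}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
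\newcommand{\fm}{\mathfrak m}

\title{Grothendieck Inequalities for Nearly Perfect Quantum XOR Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Regev and Vidick on quantum XOR games whose semidefinite value is close to one.
If the operator space relaxation has value $1-\eps$, then the entangled bias is at least $1-O(\eps\log(1/\eps))$.
The same estimate relates the noncommutative relaxation to the maximally entangled bias, and its order is optimal in both cases.
For players without entanglement, noncommutative value $1-\eps$ gives bias at least $1-O(\eps^\alpha)$, where $\alpha>0$ is universal.
We also show that the best constant in the comparison of the tracially bounded norm of a bilinear form with its usual norm is two.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality \cite{Gro} compares the norm of a bilinear form with a semidefinite relaxation of that norm.
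Tsirelson \cite{Tsi} showed that the two quantities are the unentangled and the entangled bias of an XOR game.
For games that can be won almost with certainty, a comparison up to a constant factor is far from the truth.
In 2004, Cleve, H\o yer, Toner, and Watrous \cite{CHTW} used the hyperplane rounding of Goemans and Williamson \cite{GW} to prove that entangled bias $1-\eps$ forces unentangled bias $1-O(\sqrt\eps)$.
Odd cycles show that the square root is needed.

Pisier \cite{Pis} and Haagerup \cite{HGT} extended Grothendieck's inequality to $C^*$-algebras.
Its operator space versions are due to Pisier--Shlyakhtenko \cite{PS} and Haagerup--Musat \cite{HM}.
In 2012, Regev and Vidick \cite{RV} introduced quantum XOR games, in which the questions are quantum states, and read these inequalities as
\begin{equation}\label{eq:known}
\omega\le\wme\le\wnc\le2\sqrt2\,\omega,
\qquad
\omega^*\le\wos\le2\omega^*.
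\end{equation}
Here $\omega$, $\wme$ and $\omega^*$ are the biases with no entanglement, with maximally entangled states and with arbitrary entangled states.
The quantities $\wnc$ and $\wos$ are values of semidefinite programs.
They asked \cite[Section~1.3]{RV} whether a result similar to that of \cite{CHTW} holds between $\wos$ and $\omega^*$, or between $\wnc$ and either $\omega$ or $\wme$.
The inequalities \eqref{eq:known} do not even show that a bias tends to one together with its relaxation.
Hyperplane rounding does not apply directly, because a Gaussian combination of matrices with $\sum_ix_i^2=1$ may vanish on nearly half of the space, as in the examples of Haagerup and Itoh \cite{HI}.

Recently, Wan and Wu \cite{WW} sharpened Haagerup's inequality for bimodule maps on irreducible subfactors.
They replace a pair of approximate singular vectors by a pair of circular elements, and they obtain test unitaries from the polar decomposition and functional calculus.
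Circular systems were used earlier in \cite{PS}, and polar rounding with Gaussian matrices in \cite{BKS}.
The feature of their argument that we need is that, after this replacement, the spectral distribution no longer depends on the problem.

In this paper, we use this idea to answer the question of Regev and Vidick.
For entangled players we obtain more than a square root:
\[
\wos\ge1-\eps\quad\Longrightarrow\quad
\omega^*\ge1-\frac8{\pi^2}\,\eps\Big(\log\frac1\eps+5\Big),
\]
and the same implication holds for $\wnc$ and $\wme$.
We prove that the order $\eps\log(1/\eps)$ is optimal for both pairs.
The logarithm is absent for classical XOR games, where the relaxation is exact \cite{Tsi}, and for unique games, where the loss is linear \cite{KRT}.
For unentangled players we prove
\[
\wnc\ge1-\eps\quad\Longrightarrow\quad\omega\ge1-C\eps^\alpha
\]
with universal constants $C,\alpha>0$.
Our exponent $\alpha$ is very small, and we do not decide whether $\alpha=1/2$ is possible for this third pair.
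Finally, we show that away from the nearly perfect regime the ratio $\wme/\omega$ can be as large as $2-o(1)$.
The example determines the best constant in Blecher's inequality $\|u\|_{\tb}\le2\|u\|$ \cite{Ble}, for which estimates were given in \cite{HI}.

Section 2 fixes the notation for games, relaxations and the full Fock space.
Section 3 contains the estimates for entangled players, and Section 4 shows that they are sharp.
Section 5 treats unentangled players.
Section 6 concerns the tracially bounded norm.

\section{Preliminaries}

Inner products are linear in the second variable, $\Tr$ is the unnormalized trace, and $\log$ is the natural logarithm.

\subsection{Quantum XOR games}

A quantum XOR game of size $n$ is a self-adjoint matrix $G\in M_n\otimes M_n$ with $\Tr|G|\le1$.
We can write
\begin{equation}\label{eq:rho}
G=\rho_+-\rho_-,\qquad \rho_\pm\ge0,\qquad \Tr(\rho_++\rho_-)=1.
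\end{equation}
The referee prepares a state proportional to $\rho_\pm$ with probability $\Tr\rho_\pm$ and sends one half to each player.
The players win if the product of their answers in $\{1,-1\}$ is the chosen sign.
The unentangled bias is
\[
\omega(G)=\sup\{\Tr(G(a\otimes b)):\ a,b\in M_n\text{ self-adjoint contractions}\}.
\]
For a unit vector $\zeta\in\bC^d\otimes\bC^d$, regard $G_\zeta=G\otimes|\zeta\rangle\langle\zeta|$ as a game of size $nd$.
With $\zeta_d=d^{-1/2}\sum_ie_i\otimes e_i$, the two entangled biases are
\[
\omega^*(G)=\sup_{d,\zeta}\omega(G_\zeta),\qquad \wme(G)=\sup_d\omega(G_{\zeta_d}).
\]

\subsection{Semidefinite relaxations}

The value $\wos(G)$ is the supremum of $|\Tr(GT)|$ over the tensors $T$ with two finite representations $T=\sum_ix_i\otimes y_i=\sum_ix_i'\otimes y_i'$ such that
\[
\sum_ix_ix_i^*\le1,\qquad \sum_iy_i^*y_i\le1,\qquad
\sum_ix_i'^*x_i'\le1,\qquad \sum_iy_i'y_i'^*\le1.
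\]
Requiring $x_i'=x_i$ and $y_i'=y_i$ defines $\wnc(G)$.
In particular $\wnc\le\wos$.

\begin{lemma}\label{lem:normal}
Suppose that $\wnc(G)>1-\eps$.
Then there are self-adjoint $x_1,\dots,x_N,y_1,\dots,y_N\in M_n$ such that
\begin{equation}\label{eq:normal}
\sum_ix_i^2=\sum_iy_i^2=1
\end{equation}
and $T=\sum_ix_i\otimes y_i$ satisfies $\Tr(GT)>1-\eps$.
Moreover, \eqref{eq:normal} implies $-1\le T\le1$.
\end{lemma}

\begin{proof}
Multiply a feasible list by a phase so that its value is real and greater than $1-\eps$.
Replace each pair $(x,y)$ by the two pairs $(\re x,\re y)$ and $(\im x,-\im y)$.
The value is unchanged because $G$ is self-adjoint.
Both sums of squares are at most $1$, since $(\re x)^2+(\im x)^2=(x^*x+xx^*)/2$.
Adding the pairs $((1-\sum_ix_i^2)^{1/2},0)$ and $(0,(1-\sum_iy_i^2)^{1/2})$ gives \eqref{eq:normal}.
The last assertion follows from $2(1\pm T)=\sum_i(x_i\otimes1\pm1\otimes y_i)^2$.
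\end{proof}

We use the following consequence of \cite[Theorem~1]{RVel}.
If finite lists $(x_i)$, $(y_i)$ in $M_n$ and numbers $t_i>0$ satisfy
\begin{equation}\label{eq:weighted}
\sum_ix_ix_i^*\le1,\qquad\sum_it_i^2x_i^*x_i\le1,\qquad
\sum_it_i^{-2}y_iy_i^*\le1,\qquad\sum_iy_i^*y_i\le1,
\end{equation}
then $|\sum_i\Tr(G(x_i\otimes y_i))|\le\sup_{d,\zeta}\wnc(G_\zeta)$.
The next lemma is a standard reformulation.

\begin{lemma}\label{lem:embezzle}
Every game satisfies $\wos(G)\le\sup_{d,\zeta}\wnc(G_\zeta)$.
\end{lemma}

\begin{proof}
Consider two representations of $T\ne0$ as in the definition of $\wos$.
Applying a scalar unitary matrix to $(x_i)$ and its complex conjugate to $(y_i)$ preserves the tensor and all sums of squares.
If one list is linearly dependent, such a change makes one of its entries zero, and we delete that pair.
Thus all four lists may be assumed linearly independent.
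The two representations then differ by an invertible scalar matrix.
Its singular value decomposition reduces us to $x_i'=t_ix_i$ and $y_i'=t_i^{-1}y_i$, which is \eqref{eq:weighted}.
\end{proof}

\subsection{The full Fock space}

Let $\cF$ have the orthonormal basis $(e_w)$ indexed by the words in $\{1,\dots,N\}$, with vacuum $\Omega=e_\varnothing$.
The creation operators $\ell_ie_w=e_{iw}$ and $r_ie_w=e_{wi}$ satisfy
\[
\ell_i^*\ell_j=r_i^*r_j=\delta_{ij}1,\qquad \ell_ir_j=r_j\ell_i.
\]
The operators $s_i=\ell_i+\ell_i^*$ form a free semicircular family in the vacuum state.
They commute with the operators $s_j'=r_j+r_j^*$, and $s_i\Omega=s_i'\Omega$.
By Voiculescu's theorem \cite{Voi}, there are self-adjoint matrices $s_i^{(d)}\in M_d$, uniformly bounded in norm, whose joint moments for $d^{-1}\Tr$ converge to those of $(s_i)$.

Let $\mu$ be the semicircle law on $[-2,2]$.
Its orthonormal polynomials are given by $P_0=1$, $P_1(t)=t$ and $P_{k+1}(t)=tP_k(t)-P_{k-1}(t)$.
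Write $\widehat f(k)=\int fP_k\,d\mu$ and $c_k=\widehat{\sgn}(k)$.
Then $c_k=0$ for even $k$, and $\sum_kc_k^2=1$.
For odd $k$, the substitution $t=2\cos\theta$ gives
\begin{equation}\label{eq:ck}
|c_k|=\frac4\pi\left|\int_0^{\pi/2}\sin((k+1)\theta)\sin\theta\,d\theta\right|
=\frac2\pi\Big(\frac1k+\frac1{k+2}\Big)\le\frac4{\pi k}.
\end{equation}

\section{Inequalities for Entangled Strategies}

\subsection{Semicircular rounding}

Suppose that the self-adjoint lists $(x_i)$ and $(y_i)$ satisfy \eqref{eq:normal}.
On $\bC^n\otimes\bC^n\otimes\cF$ put
\begin{equation}\label{eq:LR}
L=\sum_ix_i\otimes1\otimes\ell_i,\qquad R=\sum_i1\otimes y_i\otimes r_i.
\end{equation}
Both operators are isometries.
The players will measure the signs of the semicircular elements $X=L+L^*$ and $Y=R+R^*$.
The resulting correlation is a function of $T=\sum_ix_i\otimes y_i$ alone.

\begin{proposition}\label{prop:round}
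Let $h(t)=\sum_kc_k^2t^k$.
Then every game $G$ of size $n$ satisfies
\[
\wme(G)\ge\Tr(G\,h(T)).
\]
\end{proposition}

\begin{proof}
Let $J\xi=\xi\otimes\Omega$ for $\xi\in\bC^n\otimes\bC^n$.
Since $L^*L=1$ and $L^*J=0$, the recursion for $P_k$ gives $P_k(X)J=L^kJ$.
Likewise $P_k(Y)J=R^kJ$.
For $w=i_1\cdots i_k$, the coefficient of $e_w$ in $L^kJ$ is $x_{i_1}\cdots x_{i_k}\otimes1$, and its coefficient in $R^kJ$ is $1\otimes y_{i_k}\cdots y_{i_1}$.
Hence
\[
(L^kJ)^*R^lJ=\delta_{kl}\sum_{i_1,\dots,i_k}x_{i_k}\cdots x_{i_1}\otimes y_{i_k}\cdots y_{i_1}=\delta_{kl}T^k.
\]
For a real polynomial $p$ it follows that
\begin{equation}\label{eq:correlation}
J^*p(X)p(Y)J=\sum_k\widehat p(k)^2T^k.
\end{equation}

Put $X_d=\sum_ix_i\otimes s_i^{(d)}$ and $Y_d=\sum_iy_i\otimes(s_i^{(d)})^t$.
Choose $K\ge2$ bounding all their norms, and suppose that $|p|\le1$ on $[-K,K]$.
Then $p(X_d)$ and $p(Y_d)$ are self-adjoint contractions.
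We have $\langle\zeta_d,(a\otimes b^t)\zeta_d\rangle=d^{-1}\Tr(ab)$ and $s_{j_1}'\cdots s_{j_l}'\Omega=s_{j_l}\cdots s_{j_1}\Omega$.
Convergence of moments and \eqref{eq:correlation} therefore give
\[
\wme(G)\ge\lim_{d\to\infty}\Tr\big(G_{\zeta_d}(p(X_d)\otimes p(Y_d))\big)
=\sum_k\widehat p(k)^2\Tr(GT^k).
\]
Such polynomials approximate $\sgn$ in $L^2(\mu)$.
The sequences $(\widehat p(k)^2)_k$ then converge to $(c_k^2)_k$ in $\ell^1$, and $|\Tr(GT^k)|\le1$.
\end{proof}

\begin{remark}
The first coefficient $c_1^2=64/(9\pi^2)$ is the factor that occurs in \cite{BKS} and in the inequality of \cite{WW} for positive bimodule operators.
Near bias one, the decay of the whole sequence $(c_k)$ is what matters.
\end{remark}

\subsection{The nearly perfect regime}

\begin{theorem}\label{thm:entangled}
Let $G$ be a quantum XOR game, let $0<\eps\le1$, and put
\[
\Theta(\eps)=\frac8{\pi^2}\,\eps\Big(\log\frac1\eps+5\Big).
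\]
If $\wnc(G)\ge1-\eps$, then $\wme(G)\ge1-\Theta(\eps)$.
If $\wos(G)\ge1-\eps$, then $\omega^*(G)\ge1-\Theta(\eps)$.
\end{theorem}

\begin{proof}
The case $\eps=1$ is trivial, so by continuity we may assume that the hypotheses hold strictly.
For the first assertion take $T$ from Lemma~\ref{lem:normal}.
With $\rho_\pm$ as in \eqref{eq:rho}, define a probability measure $\nu$ on $[-1,1]$ by
\[
\int f\,d\nu=\Tr(\rho_+f(T))+\Tr(\rho_-f(-T)).
\]
For odd $f$ this integral is $\Tr(Gf(T))$.
In particular $\int(1-t)\,d\nu\le\eps$.
Since $1-t^k\le\min\{2,k(1-t)\}$ on $[-1,1]$, Proposition~\ref{prop:round} gives
\[
1-\wme(G)\le\sum_kc_k^2\int(1-t^k)\,d\nu\le\sum_kc_k^2\min\{2,k\eps\}.
\]
Put $K=2/\eps$.
The sum of $1/k$ over odd $k\le K$ is at most $1+\frac12\log K$.
The sum of $1/k^2$ over odd $k>K$ is at most $K^{-2}+(2K)^{-1}\le K^{-1}$.
By \eqref{eq:ck},
\[
1-\wme(G)\le\frac{16}{\pi^2}\,\eps\Big(2+\frac12\log\frac2\eps\Big)\le\Theta(\eps).
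\]

If $\wos(G)>1-\eps$, then Lemma~\ref{lem:embezzle} provides $\zeta$ with $\wnc(G_\zeta)>1-\eps$.
Apply the first assertion to $G_\zeta$ and use $\omega^*(G)\ge\wme(G_\zeta)$.
\end{proof}

\section{Sharpness of the Logarithmic Factor}

The aim of this section is the following result.

\begin{theorem}\label{thm:sharp}
There is $c>0$ such that, for every sufficiently small $\eps>0$, some game $G$ of size $O(\eps^{-2})$ satisfies
\[
\wos(G)\ge\wnc(G)\ge1-\eps,\qquad
\wme(G)\le\omega^*(G)\le1-c\,\eps\log\frac1\eps.
\]
\end{theorem}

The game asks for a nearly parallel section of a line bundle with small constant curvature.
Every unitary section has vortices, and the logarithm is their energy, as in Ginzburg--Landau theory \cite{BBH}.
We need a version of this fact that is uniform over all matrix sizes and all shared states.

\subsection{Construction of the games}

Let $q=4^k$ with $k\ge1$, let $\Lambda=(\bZ/q\bZ)^2$, and put $\lambda=e^{2\pi i/q}$.
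We write $\bE_z$ for the average over $z=(z_1,z_2)\in\Lambda$.
Set
\[
\mathbf e_0=(0,0),\quad\mathbf e_1=(1,0),\quad\mathbf e_2=(0,1),\qquad
\theta_0(z)=\theta_1(z)=1,\quad\theta_2(z)=\lambda^{z_1}.
\]
For $f:\Lambda\to M_d$ define
\[
(S_jf)(z)=\theta_j(z)f(z+\mathbf e_j),\qquad \|f\|^2=\bE_z\Tr(f(z)^*f(z)).
\]
The operators $S_j$ are unitary for this Hilbert norm, and $S_0=1$.
On $\ell^2(\Lambda\times\{0,1\})$ let $E_z=|z,1\rangle\langle z,0|$.
The game is
\[
G_q=\frac16\sum_{j=0}^2\bE_z\Big(\theta_j(z)E_{z+\mathbf e_j}\otimes E_z
+\overline{\theta_j(z)}E_{z+\mathbf e_j}^*\otimes E_z^*\Big).
\]
It has size $2q^2$, and $\Tr|G_q|\le1$ by the triangle inequality.

\begin{lemma}\label{lem:complete}
We have $\wnc(G_q)\ge1-4/q$.
\end{lemma}

\begin{proof}
Write $q=4m^2$.
Let $\varphi(a)=m^{-1/2}\cos(\pi a/2m)$ for $|a|\le m$, and let $\varphi$ vanish elsewhere on $\bZ/q\bZ$.
Then
\[
\sum_a\varphi(a)^2=1,\qquad
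\sum_a\varphi(a)\varphi(a+1)=\cos\frac\pi{2m},\qquad
\re\sum_a\varphi(a)^2\lambda^a\ge\cos\frac\pi{2m}.
\]
For $a\in\bZ/q\bZ$ put $f_a(z)=\varphi(z_1-a)\lambda^{-az_2}$ and
\[
x_a=\sum_z\big(f_a(z)E_z^*+\overline{f_a(z)}E_z\big),\qquad y_a=\overline{x_a}.
\]
These lists satisfy \eqref{eq:normal}, since $\sum_a|f_a(z)|^2=1$ for every $z$.
Their value is
\[
\frac13\sum_{j=0}^2\bE_z\re\sum_a(S_jf_a)(z)\overline{f_a(z)}
\ge\frac13+\frac23\cos\frac\pi{2m}\ge1-\frac{\pi^2}{3q}.\qedhere
\]
\end{proof}

\subsection{An estimate at a single scale}

Define $\beta$ on the unit circle by $\beta(e^{it})=t$ for $|t|\le1/4$, and by $\beta=0$ off this arc.
For a unitary matrix $w$, let $\kappa(w)$ be the number of its eigenvalues off the arc, counted with multiplicity.
The next lemma is a winding number argument in the manner of Exel and Loring \cite{EL}.

\begin{lemma}\label{lem:winding}
Suppose that $w_1,\dots,w_4\in M_d$ are unitaries with $w_1w_2w_3w_4=e^{i\phi}1$, where $0\le\phi\le\pi/2$.
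Then
\[
\Big|d\phi-\sum_{l=1}^4\Tr\beta(w_l)\Big|\le\pi\sum_{l=1}^4\kappa(w_l).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $w(t)=e^{it\beta(w_1)}\cdots e^{it\beta(w_4)}$.
Its distance from $1$ in operator norm is at most one, so the arguments of its eigenvalues lie in $[-\pi/3,\pi/3]$.
The function $\Tr\operatorname{Arg}w(t)-t\sum_l\Tr\beta(w_l)$ is therefore continuous.
It takes values in $2\pi\bZ$ by multiplicativity of the determinant, and it vanishes at zero.
Hence $\Tr\operatorname{Arg}w(1)=\sum_l\Tr\beta(w_l)$.

The rank of $w_l-e^{i\beta(w_l)}$ is at most $\kappa(w_l)$.
Thus $w(1)-e^{i\phi}1$ has rank at most $\sum_l\kappa(w_l)$.
With at most this many exceptions, the eigenvalues of $w(1)$ have argument $\phi$.
Each exceptional argument differs from $\phi$ by less than $\pi$.
\end{proof}

Write $\Delta_{j,r}=2-S_j^r-S_j^{-r}$.

\begin{lemma}\label{lem:scale}
Suppose that $f:\Lambda\to M_d$ takes contractive values and that $r$ is a positive integer with $4r^2\le q$.
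Then
\[
\frac{dr^2}q\le10^5\big(\|\Delta_{1,r}f\|^2+\|\Delta_{2,r}f\|^2+d-\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
Write $f(z)=u(z)|f(z)|$ with $u(z)$ unitary.
Since $(1-t)^2\le1-t^2$ on $[0,1]$, we have $\|u-f\|^2\le d-\|f\|^2$.
For $j=1,2$ consider the unitaries
\[
W_j(z)=u(z)^*(S_j^ru)(z),\qquad W_j'(z)=u(z)^*(S_j^{-r}u)(z).
\]
As $(S_2^ru)(z)=\lambda^{rz_1}u(z+r\mathbf e_2)$, they satisfy
\[
W_1(z)\,W_2(z+r\mathbf e_1)\,W_1(z+r\mathbf e_2)^*\,W_2(z)^*=\lambda^{r^2}1.
\]
Apply Lemma~\ref{lem:winding} with $\phi=2\pi r^2/q$ and average over $z$.
The traces cancel, because $\beta(w^*)=-\beta(w)$ and the average is translation invariant.
We obtain
\begin{equation}\label{eq:vortex}
dr^2/q\le\bE_z\kappa(W_1(z))+\bE_z\kappa(W_2(z)).
\end{equation}

The real part of $u^*\Delta_{j,r}u$ is the sum of the positive matrices $1-\re W_j$ and $1-\re W_j'$.
Consequently
\[
\|\Delta_{j,r}u\|^2\ge\|1-\re W_j\|^2\ge(1-\cos\tfrac14)^2\,\bE_z\kappa(W_j(z))\ge33^{-2}\,\bE_z\kappa(W_j(z)).
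\]
Since $\Delta_{j,r}$ has norm at most $4$, we also have $\|\Delta_{j,r}u\|^2\le2\|\Delta_{j,r}f\|^2+32(d-\|f\|^2)$.
Insert these bounds in \eqref{eq:vortex} and use $64\cdot33^2<10^5$.
\end{proof}

\subsection{Summation over scales}

The parallelogram law, applied to $(S_j^r-1)f$ and its image under $S_j^r$, gives
\[
4\|(S_j^r-1)f\|^2=\|(S_j^{2r}-1)f\|^2+\|\Delta_{j,r}f\|^2.
\]
Telescoping over $r=2^l$ yields
\begin{equation}\label{eq:telescope}
\sum_{l\ge0}4^{-l-1}\|\Delta_{j,2^l}f\|^2\le\|(S_j-1)f\|^2.
\end{equation}
To treat an arbitrary shared state we use its spectral layers.
This device is due to Connes \cite{Con}; see \cite{SV} for its use in nonlocal games.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that self-adjoint contractions $a,b$ and a unit vector $\zeta\in\bC^d\otimes\bC^d$ achieve bias $1-\eta$ in $G_q$.
We show that $\eta\ge c'k/q$ for all large $k$, with a universal $c'>0$.
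We may assume $\eta\le q^{-1/2}$.

After local unitaries, $\zeta=\sum_s\sigma_se_s\otimes e_s$ with $\sigma_s\ge0$.
Let $\sigma=\operatorname{diag}(\sigma_s)$, so that $\Tr\sigma^2=1$.
The matrices $f(z)=\langle z,0|a|z,1\rangle$ and $g(z)=\overline{\langle z,0|b|z,1\rangle}$ are contractions in $M_d$.
The bias equals
\[
1-\eta=\frac13\sum_{j=0}^2\re\langle\sigma g,(S_jf)\sigma\rangle.
\]
All vectors in this formula have norm at most one, so each real part is at least $1-3\eta$.
Also $\langle\sigma g,f\sigma\rangle=\langle g\sigma,\sigma f\rangle$.
Hence
\[
\|(S_jf)\sigma-\sigma g\|^2\le6\eta,\qquad\|\sigma f-g\sigma\|^2\le6\eta,\qquad\|f\sigma\|^2\ge1-6\eta.
\]
In particular,
\begin{equation}\label{eq:energy}
\|(S_jf-f)\sigma\|^2\le24\eta\qquad(j=1,2).
\end{equation}
Put $A=f\sigma-\sigma g$ and $B=\sigma f-g\sigma$.
Their entries satisfy
\[
\sigma_{s'}A_{ss'}-\sigma_sB_{ss'}=(\sigma_{s'}^2-\sigma_s^2)f_{ss'}.
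\]
Thus $|\sigma_{s'}-\sigma_s||f_{ss'}|\le\max\{|A_{ss'}|,|B_{ss'}|\}$, and $\|f\sigma-\sigma f\|^2\le12\eta$.

For $t>0$ let $p_t=1_{(t,\infty)}(\sigma^2)$ and $f_t=p_tfp_t$.
Then $\int_0^\infty\Tr p_t\,dt=1$.
Every $F:\Lambda\to M_d$ satisfies
\begin{equation}\label{eq:layers}
\int_0^\infty\|p_tFp_t\|^2dt
=\bE_z\sum_{s,s'}\min\{\sigma_s^2,\sigma_{s'}^2\}|F(z)_{ss'}|^2\le\|F\sigma\|^2.
\end{equation}
The minimum is at least $\sigma_{s'}^2-2\sigma_{s'}|\sigma_{s'}-\sigma_s|$.
The Cauchy--Schwarz inequality therefore gives
\[
1-\int_0^\infty\|f_t\|^2dt\le6\eta+2\sqrt{12\eta}\le13q^{-1/4}.
\]
Define
\[
D_l=\int_0^\infty\big(\|\Delta_{1,2^l}f_t\|^2+\|\Delta_{2,2^l}f_t\|^2\big)\,dt.
\]
Compression by $p_t$ commutes with $S_j$.
By \eqref{eq:telescope}, \eqref{eq:layers} and \eqref{eq:energy},
\begin{equation}\label{eq:budget}
\sum_{l\ge0}4^{-l-1}D_l\le48\eta.
\end{equation}

Apply Lemma~\ref{lem:scale} to $f_t$ in the matrix algebra $p_tM_dp_t$ and integrate over $t$.
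For $l\le k-1$ this gives
\[
4^l/q\le10^5\big(D_l+13q^{-1/4}\big).
\]
If $l\ge7k/8$, the left side is at least $q^{-1/8}$.
For large $k$ we conclude that $D_l\ge4^l/(2\cdot10^5q)$ whenever $7k/8\le l\le k-1$.
There are at least $k/8-1$ such integers, so \eqref{eq:budget} yields
\[
48\eta\ge\frac{k/8-1}{8\cdot10^5\,q}.
\]
This proves the claim.
Given a small $\eps$, choose $q=4^k$ with $4/q\le\eps<16/q$ and apply Lemma~\ref{lem:complete}.
\end{proof}

\section{An Inequality for Unentangled Strategies}

We now remove the Fock space from the construction of Section 3.

\begin{theorem}\label{thm:unentangled}
There are universal constants $C,\alpha>0$ such that every quantum XOR game with $\wnc(G)\ge1-\eps$ satisfies
\[
\omega(G)\ge1-C\eps^\alpha.
\]
\end{theorem}

The closest earlier result known to us is Haagerup's theorem on $\delta$-related tuples of unitaries \cite[Section~4]{Hinj}, which replaces a normalized list of approximate intertwiners by one unitary.
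Our proof starts from the isometries \eqref{eq:LR} and moves their mass onto the vacuum coefficient by M\"obius transformations.
Each step removes a fixed proportion of the remaining mass and multiplies the disagreement between the players by a bounded factor.

\subsection{Admissible pairs}

Fix $G$ and a decomposition \eqref{eq:rho}.
Let $\cH$ be the direct sum of two copies of $M_n\otimes M_n$ with the Hilbert--Schmidt norm, and put
\[
\psi=(\rho_+^{1/2},\rho_-^{1/2}),\qquad\Gamma=1\oplus(-1).
\]
A matrix $a$ of the first player acts on $\cH$ as left multiplication by $a\otimes1$.
A matrix $b$ of the second player acts as left multiplication by $1\otimes b$.
These actions commute with each other and with $\Gamma$, the vector $\psi$ has norm one, and
\begin{equation}\label{eq:vectorbias}
\Tr(G(a\otimes b))=\langle\psi,a\Gamma b\psi\rangle.
\end{equation}
We abbreviate $\langle\psi,x\psi\rangle$ to $\langle x\rangle$.

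Let $\mathfrak L$ and $\mathfrak R$ be the norm-closed unital algebras generated by the $\ell_i$ and by the $r_i$, without adjoints.
An element $U$ of $M_n\otimes\mathfrak L$ or $M_n\otimes\mathfrak R$ has coefficients $U_w\in M_n$ defined by $U(\xi\otimes\Omega)=\sum_wU_w\xi\otimes e_w$.
Let $\widetilde w$ be the reversal of $w$.
We call $U$ \emph{admissible} if it is an isometry and $U_w^*=U_{\widetilde w}$ for every $w$.

An admissible pair consists of admissible elements $U\in M_n\otimes\mathfrak L$ and $V\in M_n\otimes\mathfrak R$.
They act on $\cH\otimes\cF$ through the first and second player, respectively, and they commute.
The matrices $v=U_\varnothing$ and $v'=V_\varnothing$ are self-adjoint contractions.
Define the defect and the mismatch of the pair by
\[
\fd=\langle1-v^2\rangle,\qquad\fm=\|(U-\Gamma V)(\psi\otimes\Omega)\|.
\]
For $w\ne\widetilde w$, replace the basis vectors $e_w,e_{\widetilde w}$ by $(e_w+e_{\widetilde w})/\sqrt2$ and $i(e_w-e_{\widetilde w})/\sqrt2$.
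In the resulting basis of $\cF\ominus\bC\Omega$, the coefficients $(u_j)$ of $U$ and $(u_j')$ of $V$ are self-adjoint, and
\begin{equation}\label{eq:coefficients}
\begin{gathered}
\sum_ju_j^2=1-v^2,\qquad\sum_ju_j'^2=1-v'^2,\\
\fm^2=\|(v-\Gamma v')\psi\|^2+\sum_j\|(u_j-\Gamma u_j')\psi\|^2.
\end{gathered}
\end{equation}
By \eqref{eq:vectorbias}, the vacuum coefficients give the bound
\begin{equation}\label{eq:output}
\omega(G)\ge\langle v\psi,\Gamma v'\psi\rangle\ge1-\fd-\fm.
\end{equation}

For a self-adjoint $a$ with $\|a\|\le1/2$ and a contraction $U$, recall the M\"obius transformation \cite{Har}
\[
\Phi_a(U)=a+D_aU(1+aU)^{-1}D_a,\qquad D_a=(1-a^2)^{1/2}.
\]

\begin{lemma}\label{lem:mobius}
Suppose that $(U,V)$ is admissible and that $a,b\in M_n$ are self-adjoint with norm at most $1/2$.
Then $(\Phi_a(U),\Phi_b(V))$ is admissible, and the vacuum coefficient of $\Phi_a(U)$ is $\Phi_a(v)$.
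The mismatch of the new pair is at most
\[
4\fm+9\|(a-\Gamma b)\psi\|.
\]
\end{lemma}

\begin{proof}
From $\Phi_a(U)=D_a^{-1}(a+U)(1+aU)^{-1}D_a$ we get
\[
1-\Phi_a(U)^*\Phi_a(U)=D_a(1+U^*a)^{-1}(1-U^*U)(1+aU)^{-1}D_a=0.
\]
The operation $(U_w)\mapsto(U_{\widetilde w}^*)$ reverses products, so it fixes each term of the norm-convergent series
\[
U(1+aU)^{-1}=\sum_{k\ge0}(-1)^kU(aU)^k.
\]
Thus $\Phi_a(U)$ is admissible, and the same applies to $\Phi_b(V)$.
The formula for the vacuum coefficient holds because $U\mapsto U_\varnothing$ is a continuous homomorphism.

For an operator $P$ of the first player and an operator $Q$ of the second, possibly multiplied by $\Gamma$, put $\operatorname{dist}(P,Q)=\|(P-Q)(\psi\otimes\Omega)\|$.
Since operators of different players commute,
\[
\operatorname{dist}(PP',Q'Q)\le\|P\|\operatorname{dist}(P',Q')+\|Q'\|\operatorname{dist}(P,Q).
\]
Let $t=\operatorname{dist}(a,\Gamma b)$.
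Iteration gives
\[
\operatorname{dist}\big(U(aU)^k,\Gamma V(bV)^k\big)\le(k+1)2^{-k}\fm+k2^{1-k}t.
\]
The sum over $k$ is $4\fm+4t$.
The joint functional calculus of $a$ and $\Gamma b$ gives $\operatorname{dist}(D_a,D_b)\le t$.
Both $U(1+aU)^{-1}$ and $V(1+bV)^{-1}$ have norm at most two.
Hence the two outer factors contribute at most $4t$, and the term $a$ contributes $t$.
\end{proof}

\subsection{Reduction of the defect}

\begin{proposition}\label{prop:step}
There are universal constants $0<\gamma<1$ and $K>1$ with the following property.
If an admissible pair satisfies $\fm\le\fd/100$, then there is an admissible pair whose defect and mismatch satisfy
\[
\fd_1\le(1-\gamma)\fd,\qquad\fm_1\le K\fm.
\]
\end{proposition}

\begin{proof}
We may assume $\fd>0$.
Put $s=1/30$ and $\fd'=\langle(1-v^2)1_{(s/2,1]}(|v|)\rangle$.

\smallskip
\noindent\emph{The case $\fd'\ge\fd/100$.}
Apply Lemma~\ref{lem:mobius} with $a=v/2$ and $b=v'/2$.
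Then $\fm_1\le9\fm$, and
\[
1-\Phi_a(v)^2=\frac{(1-v^2/4)(1-v^2)}{(1+v^2/2)^2}\le(1-v^2/4)(1-v^2).
\]
It follows that $\fd_1\le\fd-s^2\fd'/16\le(1-s^2/1600)\fd$.

\smallskip
\noindent\emph{The case $\fd'<\fd/100$.}
Let $\chi_0$ be the even function which equals one on $[-s/2,s/2]$, vanishes off $[-s,s]$, and is affine on the two remaining intervals.
Put
\[
\chi=\chi_0(v),\qquad\chi'=\chi_0(v'),\qquad z_j=\chi u_j\chi,\qquad z_j'=\chi'u_j'\chi'.
\]
Since $\chi'=\chi_0(\Gamma v')$, we have $\|(\chi-\chi')\psi\|\le2\fm/s$.
The identity
\[
z_j-\Gamma z_j'=\chi u_j(\chi-\chi')+\chi\chi'(u_j-\Gamma u_j')+\chi'\Gamma u_j'(\chi-\chi')
\]
and \eqref{eq:coefficients} give
\begin{equation}\label{eq:zclose}
\Big(\sum_j\|(z_j-\Gamma z_j')\psi\|^2\Big)^{1/2}\le5\fm/s.
\end{equation}

We next check that the cutoff retains a fixed part of the defect.
By \eqref{eq:coefficients} and $\|(v^2-v'^2)\psi\|\le2\fm$,
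\[
\sum_j\|u_j(1-\chi)\psi\|^2\le\fd',\qquad
\sum_j\|(1-\chi)u_j'\psi\|^2=\langle(1-\chi)^2(1-v'^2)\rangle\le\fd'+2\fm.
\]
Write $u_j-z_j=(1-\chi)u_j+\chi u_j(1-\chi)$, and replace $u_j\psi$ by $\Gamma u_j'\psi$ in the first term.
The triangle inequality in $\ell^2(\cH)$ gives
\[
\Big(\sum_j\|z_j\psi\|^2\Big)^{1/2}\ge\sqrt\fd-2\sqrt{\fd'}-\sqrt{2\fm}-\fm\ge0.64\sqrt\fd.
\]
Thus $Q=\sum_jz_j^2$ satisfies $Q\le1$ and $\langle Q\rangle\ge2\fd/5$.

Let $(g_j)$ be independent standard real Gaussians, and put $Z=\sum_jg_jz_j$ and $Z'=\sum_jg_jz_j'$.
These series of $n\times n$ matrices converge in every $L^p$ with $p<\infty$.
Wick's formula gives
\[
\bE Z^4=Q^2+\sum_jz_jQz_j+\sum_{j,l}z_jz_lz_jz_l\le3Q.
\]
Here the third term is at most the second, as one sees by expanding $\sum_{j,l}[z_j,z_l]^*[z_j,z_l]\ge0$.
Let $F$ and $F'$ be obtained from $Z$ and $Z'$ by the truncation $t\mapsto\max\{-1,\min\{t,1\}\}$.
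This function is odd and $1$-Lipschitz, and its square is at least $t^2-t^4/4$.
With \eqref{eq:zclose}, we obtain
\begin{equation}\label{eq:F}
\bE F=0,\qquad\bE\langle F^2\rangle\ge\langle Q\rangle/4\ge\fd/10,\qquad
\bE\|(F-\Gamma F')\psi\|\le5\fm/s.
\end{equation}

Apply Lemma~\ref{lem:mobius} with $a=sF$ and $b=sF'$.
Then $\bE\fm_1\le49\fm$.
The projection $p=1_{[-s,s]}(v)$ satisfies $a=pap$ and $\langle p\rangle\le\fd/(1-s^2)\le2\fd$.
On its range both $a$ and $v$ have norm at most $s$, while on its kernel $\Phi_a(v)=v$.
Hence
\[
\Phi_a(v)=v+a+r,\qquad r=r^*=prp,\qquad\|r\|\le\frac{3s^3}{1-s^2}\le4s^3.
\]
It follows that $\Phi_a(v)^2\ge(v+a)^2-16s^4p$.
By \eqref{eq:F},
\[
\bE\fd_1\le\Big(1-\frac{s^2}{10}+32s^4\Big)\fd\le(1-\gamma_0)\fd,\qquad\gamma_0=\frac{s^2}{20}.
\]
If $\fm=0$, then $\fm_1=0$ almost surely and we are done.
Otherwise some realization satisfies
\[
\frac{\fd_1}{\fd}+\frac{\gamma_0}{98}\,\frac{\fm_1}{\fm}\le1-\frac{\gamma_0}2.
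\]
In both cases the conclusion holds with $\gamma=s^2/1600$ and $K=98/\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unentangled}]
We may assume $0<\eps<1$ and $\wnc(G)>1-\eps$.
Take the lists of Lemma~\ref{lem:normal}.
The isometries $\sum_ix_i\otimes\ell_i$ and $\sum_iy_i\otimes r_i$ form an admissible pair with
\[
\fd=1,\qquad\fm^2=\sum_i\|(x_i-\Gamma y_i)\psi\|^2=2-2\Tr(GT)\le2\eps.
\]
Put $k=\lfloor\log(1/\eps)/(4\log K)\rfloor$.
Apply Proposition~\ref{prop:step} repeatedly, and stop after $k$ steps or when its hypothesis first fails.
The final pair satisfies
\[
\fm\le K^k\sqrt{2\eps}\le\sqrt2\,\eps^{1/4},\qquad
\fd\le\max\{100\fm,(1-\gamma)^k\}.
\]
The theorem follows from \eqref{eq:output}, with $\alpha=\gamma/(4\log K)$.
\end{proof}

\begin{remark}
The hypothesis cannot be weakened to $\wos(G)\ge1-\eps$.
The games $T_n$ of \cite{RV} have $\wos(T_n)=1$ and $\omega(T_n)=\wme(T_n)=n^{-1/2}$.
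\end{remark}

The classical odd cycle games \cite{CHTW} exclude every exponent larger than $1/2$.
We expect that there is no further obstruction.

\begin{conjecture}
Theorem~\ref{thm:unentangled} holds with $\alpha=1/2$.
\end{conjecture}

\section{The Tracially Bounded Norm}

By Theorem~\ref{thm:unentangled}, the ratio $\wme/\omega$ tends to one as $\wme$ tends to one.
We finish by showing how large it can be otherwise.
For a bilinear form $u$ on a pair of $C^*$-algebras, let $\|u\|_{\tb}$ be the supremum over $d$ of the norms of the forms
\[
(a\otimes x,\ b\otimes y)\longmapsto u(a,b)\langle\zeta_d,(x\otimes y)\zeta_d\rangle,\qquad x,y\in M_d.
\]
The noncommutative Grothendieck inequality gives $\|u\|_{\tb}\le2\|u\|$; see \cite{Ble} and \cite[Section~3]{RVel}.
Our example uses anticommuting variables as in \cite{HI}, with random phases as in \cite{BRS}.
The additional point is to arrange them as the entries of a unitary matrix.

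\begin{theorem}
The constant $2$ in $\|u\|_{\tb}\le2\|u\|$ is optimal, even for matrix algebras.
Moreover, $\sup_{G\ne0}\wme(G)/\omega(G)\ge2$.
\end{theorem}

\begin{proof}
Let $V,V'\in M_N$ be independent Haar unitaries.
By Carath\'eodory's theorem, we may replace their joint law by a finitely supported law with the same moments up to degree eight.
Let $\gamma_1,\dots,\gamma_N$ be anticommuting self-adjoint unitaries in a matrix algebra.
Let $\mathcal A$ be the algebra of random elements of that matrix algebra, with the tracial state $\tau$ given by the expected normalized trace.
Put
\[
[x_{ij}]=V\operatorname{diag}(\gamma_1,\dots,\gamma_N)V'\in M_N(\mathcal A).
\]
This matrix is unitary.

For a scalar matrix $A$ with $\Tr(A^*A)=1$, we have
\[
x=\sum_{i,j}A_{ji}x_{ij}=\sum_l\beta_l\gamma_l,\qquad\beta_l=(V'AV)_{ll},\qquad x^2=\Big(\sum_l\beta_l^2\Big)1.
\]
The moments of two independent uniform unit vectors give $\bE|\beta_l|^2=N^{-2}$ and $\bE|\beta_l|^4\le4N^{-4}$.
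Thus $\|x\|_2^2=1/N$, and the elements $\sqrt Nx_{ij}$ are orthonormal.
Invariance of Haar measure under diagonal unitaries gives
\[
\|x^2\|_1^2\le\bE\Big|\sum_l\beta_l^2\Big|^2=\sum_l\bE|\beta_l|^4\le4N^{-3}.
\]
Polar decomposition shows that $\tau(|x||x^*|)\le\|x^2\|_1$.
Therefore
\begin{equation}\label{eq:half}
\|x\|_1^2\le\frac14\tau\big((|x|+|x^*|)^2\big)\le\Big(\frac12+\frac1{\sqrt N}\Big)\|x\|_2^2.
\end{equation}

Embed $\mathcal A$ as a block diagonal algebra in some $M_n$, and extend $\tau$ by the block diagonal compression.
Define the bilinear form
\[
u(a,b)=N\sum_{i,j}\tau(x_{ij}^*a)\,\overline{\tau(x_{ij}^*\overline b)}.
\]
By duality, \eqref{eq:half} gives $N\sum_{i,j}|\tau(x_{ij}^*a)|^2\le1/2+N^{-1/2}$ for every contraction $a$.
Hence $\|u\|\le1/2+N^{-1/2}$.
The unitary $\sum_{i,j}x_{ij}\otimes e_{ij}$ and its complex conjugate give
\[
\|u\|_{\tb}\ge\frac1N\sum_{i,j}u(x_{ij},\overline{x_{ij}})=1.
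\]
Letting $N\to\infty$ proves the first assertion.

For a small $t>0$, define a game of size $2n$ by $\Tr(G(a\otimes b))=t\re u(a_{01},b_{01})$ on self-adjoint $a,b\in M_2(M_n)$.
At every matrix level, the off-diagonal block of a self-adjoint contraction is an arbitrary contraction.
Thus $\omega(G)=t\|u\|$ and $\wme(G)=t\|u\|_{\tb}$.
\end{proof}

\end{document}
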